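\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\C{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\cD{{\mathcal D}}
\newcommand\cR{{\mathcal R}}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Disc}{\operatorname{Disc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[LNE among L\^e--Yomdin and hypersurface singularities]{Lipschitz normal embedding among L\^e--Yomdin and hypersurface singularities of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A complex analytic germ is Lipschitz normally embedded (LNE) if distances measured along the germ are comparable to ambient distances. Misev and Pichon determined the LNE superisolated surfaces $f_d+f_{d+1}=0$ in $\C^3$. We characterize the LNE superisolated and L\^e--Yomdin singularities of every dimension and codimension: the Milnor fibres at the singular points of the projectivized tangent cone must be uniformly LNE, and this is an explicit algebraic condition. It comes from a criterion valid for every reduced hypersurface germ: the germ is LNE if and only if an ideal of discriminants and an ideal of resultants have the same integral closure. For L\^e--Yomdin hypersurfaces, LNE of the projectivized tangent cone suffices exactly when the dimension is $2$ or the multiplicity is at most $3$. In all other cases, LNE is not even constant in $\mu^*$-constant families of superisolated singularities.
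\end{abstract}

\maketitle

\section{Introduction}

Let $(X,0)\subset(\C^N,0)$ be a reduced complex analytic germ. Two points $p,q\in X$ have an outer distance $|p-q|$ and an inner distance $d_i(p,q)$, the infimum of the lengths of the paths joining them in $X$.

\begin{definition}[Birbrair--Mostowski \cite{BM}]
The germ $(X,0)$ is \emph{Lipschitz normally embedded} (LNE) if there is a constant $K$ such that $d_i(p,q)\le K|p-q|$ for all $p,q\in X$ close to $0$. A projective variety is LNE if all its germs are.
\end{definition}

We refer to \cite{FP} for a survey. There are general metric characterizations of LNE, by arcs \cite{BMe} and by links \cite{MS}. There are also necessary conditions \cite{DT,FS1}; for instance, the tangent cone of an LNE germ is reduced and LNE. Normal surfaces are the best understood case, through the test curve criterion of Neumann, Pedersen and Pichon \cite{NPP1} (see also \cite{NPP2,BFP}). In higher dimension, LNE has been established for particular families, such as spaces of matrices of bounded rank \cite{KPR}.

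The closest earlier result is due to Misev and Pichon \cite{MP}. Using test curves, they proved that a superisolated surface in $\C^3$ with a two-term equation $f_d+f_{d+1}=0$ is LNE precisely when all the singular points of its projectivized tangent cone $C_0X$ are \emph{ordinary}, that is, unions of smooth pairwise transversal branches. Equivalently, $X$ is LNE precisely when $C_0X$ is. We remove the restrictions on the equation, the dimension and the codimension, and we show that the answer then takes a different form.

\begin{definition}\label{def:LY}
A \emph{L\^e--Yomdin hypersurface} in $(\C^{n+1},0)$ is given by an equation
$$f_d+f_{d+k}+f_{d+k+1}+\cdots=0,\qquad k\ge1,$$
with $f_i$ homogeneous of degree $i$, such that $f_{d+k}$ vanishes at no singular point of $C_0X=\{f_d=0\}\subset\PP^n$. It is \emph{superisolated} if $k=1$.

More generally, let $(X,0)\subset(\C^N,0)$ have pure dimension $n<N$, and let $X^*$ be its strict transform in the blow-up $W$ of $0\in\C^N$. We call $(X,0)$ a \emph{L\^e--Yomdin singularity} if at every $p\in C_0X$ there are local coordinates $(t,u,w)\in\C\times\C^n\times\C^{N-n-1}$ on $W$, centred at $p$, in which the exceptional divisor is $\{t=0\}$ and
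\begin{equation}\label{eq:LY}
X^*=\{w=0,\ g_p(u)=t^kU(t,u)\},
\end{equation}
where $g_p\ne0$, $k\ge1$ and $U$ is a unit. Thus $g_p$ is a local equation of $C_0X$, and $p$ is a \emph{singular point} of $C_0X$ if $g_p$ has multiplicity at least $2$.
\end{definition}

Such coordinates exist at every smooth point of $X^*$. Indeed, either $X^*$ is transversal to $\{t=0\}$, and it can be written $\{w=0,\ u_1=t\}$, or it is tangent, and it can be written $\{w=0,\ g_p(u)=t\}$. So the class contains all the germs which are resolved by blowing up the origin. It also contains the L\^e--Yomdin hypersurfaces, as one sees in the standard charts of $W$.

\begin{definition}\label{def:uniform}
A family $(Z_s)$ of subsets of $\C^N$, indexed by the small $s\in\C^*$, is \emph{uniformly LNE} at $\xi\in\C^N$ if there are $K,\eta>0$ such that, for $0<|s|<\eta$, any two points $p,q\in Z_s\cap B(\xi,\eta)$ are joined in $Z_s$ by a path of length at most $K|p-q|$. A germ $g\colon(\C^n,0)\to(\C,0)$ has \emph{uniformly LNE Milnor fibres} if the family $(g^{-1}(s))$ is uniformly LNE at $0$.
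\end{definition}

The algebraic side of our results uses two ideals. Let $f\in\C\{x\}$, $x\in\C^N$, have multiplicity $m\ge1$. For $v\in\C^N$ consider the Taylor polynomial
$$T_v(t)=\sum_{k=0}^m\frac{\partial_v^kf(x)}{k!}\,t^k$$
of $f$ on the line $x+\C v$, and set
$$D=\Disc_t(T_v),\qquad R=\frac{\Res_t(T_v,T_{v'})}{f(x)}.$$
The resultant is divisible by $f(x)$, which is the common constant term of $T_v$ and $T_{v'}$. Hence $D$ and $R$ are polynomials in $v$ and in $(v,v')$ with coefficients in $\C\{x\}$.

\begin{definition}\label{def:ideals}
The ideals $\cD(f)$ and $\cR(f)$ are generated by the coefficients of $D$ and of $R$ respectively. For a germ $F(x,s)$ with a parameter $s$, the same formulas define ideals $\cD(F),\cR(F)\subset\C\{x,s\}$; the derivatives are taken in $x$, and $m$ is the multiplicity of $F(\cdot,0)$.
\end{definition}

\begin{theorem}\label{th:main}
For a L\^e--Yomdin singularity $(X,0)$ of dimension $n\ge2$, the following are equivalent:
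\begin{enumerate}
\item $(X,0)$ is LNE;
\item for every singular point $p$ of $C_0X$, the germ $g_p$ has uniformly LNE Milnor fibres;
\item for every singular point $p$ of $C_0X$, the ideals $\cD(g_p-s)$ and $\cR(g_p-s)$ of $\C\{u,s\}$ have the same integral closure.
\end{enumerate}
When $n=2$, they hold if and only if all the singular points of $C_0X$ are ordinary. When $n=3$, they hold if and only if, at every singular point $p$, the initial form and the polar forms of $g_p$ are squarefree.
\end{theorem}

The polar forms are finitely many homogeneous polynomials, read from Newton polygons along one polar curve (Definition \ref{def:polar}). In particular, LNE depends only on the analytic types of the singular points of $C_0X$ (Remark \ref{rk:unit}). The exponent $k$ and the terms of higher order play no role.

The same ideals decide LNE for all hypersurfaces, with no assumption on the tangent cone or on the singular locus.

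\begin{theorem}[Discriminant Criterion]\label{th:disc}
A reduced hypersurface germ $\{f=0\}\subset(\C^N,0)$, $N\ge2$, is LNE if and only if $\cD(f)$ and $\cR(f)$ have the same integral closure. If $0$ is an isolated singular point, this amounts to the equality $e(\cD(f))=e(\cR(f))$ of Hilbert--Samuel multiplicities, where $e=\infty$ for an ideal of infinite colength.
\end{theorem}

Finally, we find the exact range in which the statement of \cite{MP} remains true as it stands.

\begin{theorem}\label{th:sharp}
Let $n,d\ge2$.
\begin{enumerate}
\item If a L\^e--Yomdin hypersurface $(X,0)$ of dimension $n$ and multiplicity $d$ is LNE, then so is $C_0X$. The converse holds if $n=2$ or $d\le3$.
\item If $n\ge3$ and $d\ge4$, there is a $\mu^*$-constant family $(X_\epsilon,0)$, $\epsilon\in(\C,0)$, of superisolated hypersurfaces of dimension $n$ and multiplicity $d$ such that every $C_0X_\epsilon$ is LNE, while $(X_\epsilon,0)$ is LNE if and only if $\epsilon\ne0$.
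\end{enumerate}
\end{theorem}

A $\mu^*$-constant family satisfies the Whitney conditions \cite{T}. So from dimension $3$ on, the embedded topological type does not determine whether a superisolated singularity is LNE. A non-LNE isolated surface singularity with reduced LNE tangent cone was found earlier by Neumann and Pichon \cite[Appendix]{FS1}; it is not a L\^e--Yomdin hypersurface.

The proofs do not use test curves. We rescale the equation around moving centres and study the polynomials which appear in the limit. Passing LNE to a limit is the method of Fernandes and Sampaio \cite{FS1}, and our obstruction to LNE is the hypersurface case of their rigidity theorem \cite{FS2} (see also \cite{FS3}). To construct short paths we use the gap-filling argument of Semmes (see \cite[\S17]{Ch}). The method needs a single equation, at least locally on the blow-up, and we make no claim about other germs of higher codimension.

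\section{Examples}\label{sec:examples}

The first three examples follow from Theorem \ref{th:main} and Proposition \ref{prop:fibres}. In the first two, $(X,0)$ is a L\^e--Yomdin singularity of any dimension $n\ge2$.

\begin{example}[$C_0X$ with double points]
If every singular point of $C_0X$ has multiplicity $2$, then $(X,0)$ is LNE if and only if the Hessian of $g_p$ has rank at least $2$ at each of them. For instance, a L\^e--Yomdin threefold over a surface with rational double points is LNE if and only if all these points are of type $A$.
\end{example}

\begin{example}[$C_0X$ with Brieskorn--Pham points]
Suppose that each singular point of $C_0X$ has an equation $u_1^{m_1}+\dots+u_n^{m_n}$ with $2\le m_1\le\dots\le m_n$. Then $(X,0)$ is LNE if and only if $m_1=m_2$ at each of them.
\end{example}

\begin{example}[Higher codimension]
Let $M\subset\PP^{N-1}$ be a smooth variety of dimension $n\ge2$, and let $f_d$ cut out on $M$ a divisor $C$ with isolated singular points, at which $f_{d+1}$ does not vanish. The equation $f_d+f_{d+1}=0$ defines in the cone over $M$ a L\^e--Yomdin singularity with $C_0X=C$. It is LNE if $C$ has a smooth projectivized tangent cone at each singular point. For $n=2$ this condition is also necessary.
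\end{example}

\begin{example}[$C_0X$ is LNE but $X$ is not]
Consider the threefold in $\C^4$ given by
$$x(y^3+z^3)-3yw^3+x^5+y^5=0.$$
The quartic $C_0X$ has three points of type $A_2$, given by $x=w=y^3+z^3=0$, and one further singular point, with equation $y^3+z^3-3yw^3=0$ in the chart $x=1$. So $X$ is superisolated. Claims 3 and 4 of Section \ref{sec:sharp} show that $C_0X$ is LNE and that $(X,0)$ is not.
\end{example}

\section{The Discriminant Criterion for LNE of a family of hypersurfaces}\label{sec:criterion}

We prove Theorem \ref{th:disc} with a parameter, since this version is needed for Theorem~\ref{th:main}. The norm $\norm{P}$ of a polynomial is the largest modulus of its coefficients. Its \emph{leading form} and \emph{initial form} are its homogeneous parts of highest and lowest degree. We write $A\asymp B$ if $A=O(B)$ and $B=O(A)$.

\subsection{Families of hypersurfaces}
Let $N\ge2$. A \emph{family of hypersurfaces} is a germ $F\colon(\C^N\times\C,0)\to(\C,0)$ such that $F(\cdot,0)$ has finite multiplicity $m$ and, for some representative, $F(\cdot,s)$ is a reduced equation of $Z_s=\{F(\cdot,s)=0\}$ for all $s\ne0$. We call $F$ uniformly LNE if $(Z_s)$ is uniformly LNE at $0$. A reduced germ $f$ defines the constant family $F(x,s)=f(x)$, which is uniformly LNE if and only if $\{f=0\}$ is LNE.

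The paths in Definition \ref{def:uniform} stay in $B(\xi,(2K+1)\eta)$, and $\eta$ can be decreased. Hence uniform LNE is a local property, preserved by changes of coordinates depending holomorphically on $s\in(\C,0)$.

Write $F(x+y,s)=\sum_ka_k(x,s)(y)$, where $a_k(x,s)$ is a form of degree $k$ in $y$, and set
$$\Phi(x,s;r)=\max_{0\le k\le m}\norm{a_k(x,s)}\,r^k .$$
Notice that $T_v(t)=\sum_{k\le m}a_k(x,s)(v)\,t^k$.

\subsection{Limit polynomials}

\begin{definition}
A \emph{zoom} is a sequence $(p_j,s_j,r_j)\to(0,0,0)$ in $\C^N\times\C\times(0,\infty)$. A nonzero polynomial $P$ is a \emph{limit} of $F$ along this zoom if, for some constants $c_j$,
$$c_jF(p_j+r_jy,s_j)\longrightarrow P(y)$$
uniformly on compact subsets of $\C^N$.
\end{definition}

We have $\norm{a_m}\asymp1$ near the origin, and the terms of degree greater than $m$ contribute $O(r_j^{m+1})$ on compact sets. So every zoom has a subsequence along which there is a limit, with $c_j=1/\Phi(p_j,s_j;r_j)$. The limit along a zoom is unique up to a scalar and has degree at most $m$. If it has degree $m$, its leading form is proportional to the initial form of $F(\cdot,0)$.

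\begin{lemma}\label{lem:limits}
Let $P$ be a limit of $F$ along $(p_j,s_j,r_j)$.
\begin{enumerate}
\item If $P(b)=0$, there are $b_j\to b$ with $F(p_j+r_jb_j,s_j)=0$.
\item For $b\in\C^N$ and $\lambda>0$, the polynomial $P(b+\lambda y)$, its initial form and its leading form are limits of $F$.
\item The zoom can be chosen with $s_j\ne0$. If $P(0)=0$, we can also arrange that $F(p_j,s_j)=0$ and $a_1(p_j,s_j)\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), apply Hurwitz's theorem on a line through $b$ on which $P\not\equiv0$. The polynomial $P(b+\lambda y)$ is a limit along $(p_j+r_jb,s_j,\lambda r_j)$. Letting $\lambda\to0$ or $\lambda\to\infty$ and taking a diagonal sequence, we get (2). For (3), first move each $s_j$ by a sufficiently small amount. Then move $p_j$ by $o(r_j)$, using (1) and the density in $Z_{s_j}$ of the points where $a_1\ne0$. Neither step changes the limit.
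\end{proof}

A polynomial with squarefree leading form is squarefree. By (2), all the limits of $F$ are therefore squarefree if and only if all their leading forms are.

\subsection{The criterion}

\begin{theorem}\label{th:family}
For every family of hypersurfaces $F$ we have $\cD(F)\subset\overline{\cR(F)}$, where the bar denotes integral closure, and the following are equivalent:
\begin{enumerate}
\item[(i)] $F$ is uniformly LNE;
\item[(ii)] every limit of $F$ is squarefree;
\item[(iii)] $\overline{\cD(F)}=\overline{\cR(F)}$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of {\rm(i)}$\Rightarrow${\rm(ii)}]
Let $K$ be as in Definition \ref{def:uniform} and let $Q$ be a limit, along a zoom with $s_j\ne0$. Two zeros $b,b'$ of $Q$ are limits of points $b_j,b'_j$ of $r_j^{-1}(Z_{s_j}-p_j)$, which are joined in this set by paths of length at most $K|b_j-b_j'|$. By the Arzel\`a--Ascoli theorem,
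\begin{equation}\label{eq:limitLNE}
b\text{ and }b'\text{ are joined in }\{Q=0\}\text{ by a path of length at most }K|b-b'|.
\end{equation}

Suppose that some limit has a multiple factor. Its initial form at a general zero of this factor is a power of a linear form. So, after a unitary change of coordinates, $y_1^k$ is a limit for some $k\ge2$. Choose a zoom for it as in Lemma \ref{lem:limits}(3), and set
$$r_j'=\max_{1\le i<k}\left(\frac{\norm{a_i(p_j,s_j)}}{\norm{a_k(p_j,s_j)}}\right)^{1/(k-i)} .$$
Then $0<r_j'=o(r_j)$. At the scale $r_j'$, the terms of degree greater than $k$ remain negligible with respect to the term of degree $k$. The terms of lower degree have at most the same norm as that term, with equality for one of them. Along a subsequence of $(p_j,s_j,r'_j)$ we thus obtain a limit $Q$ with leading form $y_1^k$ such that $Q(0)=0$ and $Q\ne y_1^k$.

The product $Q_0$ of the distinct irreducible factors of $Q$ has leading form $y_1^l$, up to a scalar. We have $l\ge2$, since otherwise $Q=(y_1-c)^k$ with $c=0$. Write $y=(y_1,y')$ and let $\delta(y')\not\equiv0$ be the discriminant of $Q_0$ with respect to $y_1$. Choose $b\in\C^{N-1}$ at which the leading form of $\delta$ is not zero. There is $\varepsilon>0$ such that $\delta$ has no zero in $B(\lambda b,\varepsilon\lambda)$ for all large $\lambda$. Over this ball, $\{Q=0\}$ is a trivial covering with $l$ sheets. So a path in $\{Q=0\}$ between two distinct points over $\lambda b$ has length at least $\varepsilon\lambda$. But these points are at distance $o(\lambda)$, because $\lambda^{-k}Q(\lambda t,\lambda b)\to t^k$ as $\lambda\to\infty$. This contradicts \eqref{eq:limitLNE}.
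\end{proof}

\begin{proof}[Proof of {\rm(ii)}$\Rightarrow${\rm(i)}]
A \emph{chain} in $Z_s$ is a path in $\C^N$ made of finitely many arcs contained in $Z_s$ and finitely many segments with endpoints in $Z_s$. The segments are called \emph{gaps}.

\medskip\noindent{\bf Claim 1.} There are $K_0,\eta>0$ such that, for $|s|<\eta$, any two points $p,q\in Z_s\cap B(0,\eta)$ are joined by a chain whose arcs have total length at most $K_0|p-q|$ and whose gaps have total length at most $|p-q|/2$.
\medskip

If not, there are $s_j\to0$ and distinct $p_j,q_j\in Z_{s_j}$ tending to $0$ for which no such chain exists with $K_0=j$. Set $r_j=|p_j-q_j|$. After extraction, $F_j(y)=c_jF(p_j+r_jy,s_j)$ converges to a limit $P$, and $(q_j-p_j)/r_j$ converges to a point $b$. The hypersurface $Y=\{P=0\}$ contains $0$ and $b$.

Any two irreducible components $\{P_1=0\}$ and $\{P_2=0\}$ of $Y$ meet. Indeed, the leading form of $P$ is squarefree, so those of $P_1$ and $P_2$ are coprime. In a general $2$-plane through $0$, the curves $P_1=0$ and $P_2=0$ then have no common point at infinity, and B\'ezout's theorem gives a common affine point.

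Choose components $Y_1\ni0$ and $Y_2\ni b$, possibly equal, and a point $b'\in Y_1\cap Y_2$. As $P$ is squarefree, $Y_i\cap\{dP\ne0\}$ is a connected manifold, dense in $Y_i$. Take smooth paths $\alpha_i$ in these manifolds, such that the ends of $\alpha_1$ are within $1/10$ of $0$ and $b'$, and those of $\alpha_2$ are within $1/10$ of $b'$ and $b$. By the implicit function theorem, for large $j$ the equation
$$F_j\bigl(\alpha_i+\varphi\,\overline{\nabla P(\alpha_i)}\bigr)=0$$
has a solution $\varphi=\varphi_{i,j}$ along $\alpha_i$ which tends to $0$ in the $C^1$ topology. We obtain two arcs of bounded length in $\{F_j=0\}$. Together with three gaps, of total length at most $4/10+o(1)$, they join $0$ to $(q_j-p_j)/r_j$. Scaling back contradicts the choice of $p_j,q_j$, and Claim 1 is proved.

Let now $\eta'=\eta/(4K_0+4)$ and $p,q\in Z_s\cap B(0,\eta')$. Start from the segment $[p,q]$, and at each step replace every gap by the chain given by Claim 1. After $i$ steps, the gaps have total length at most $2^{-i}|p-q|$ and the arcs have total length at most $2K_0|p-q|$. In particular the chain lies in $B(0,(4K_0+3)\eta')$, so the process can be continued. By the Arzel\`a--Ascoli theorem, a subsequence of these chains converges to a path from $p$ to $q$ of length at most $2K_0|p-q|$. This path lies in $Z_s$, which is closed.
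\end{proof}

\begin{proof}[Proof of the inclusion and of {\rm(ii)}$\Leftrightarrow${\rm(iii)}]
By \cite{LT}, a germ $h$ belongs to the integral closure of $(h_1,\dots,h_l)$ if and only if $|h|=O(\max|h_i|)$ near the origin. At a point $(x,s)$ near the origin with $F(x,s)\ne0$, the polynomial $R$ in $(v,v')$ is not zero, because $T_v$ and $T_{\lambda v}$ have no common root for general $v$ and $\lambda$. Consider on the dense set $\{F\ne0\}$ the function
$$\chi(x,s)=\norm{D}/\norm{R}.$$
We must show that $\chi$ is bounded near the origin, and that it is bounded away from zero if and only if (ii) holds.

Let $(p_j,s_j)\to0$ with $F(p_j,s_j)\ne0$. We pass freely to subsequences. The function $\log\Phi(p_j,s_j;r)$ is convex and piecewise linear in $\log r$, with integer slopes going from $0$ to $m$. Hence
\begin{equation}\label{eq:radii}
\Phi(p_j,s_j;r)=\norm{a_m(p_j,s_j)}\prod_{i=1}^m\max(r,\rho_{i,j}),\qquad 0<\rho_{1,j}\le\dots\le\rho_{m,j}.
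\end{equation}
Here $\rho_{m,j}\to0$, since $a_k(0,0)=0$ for $k<m$. We may assume that all the ratios $\rho_{i,j}/\rho_{l,j}$ converge in $[0,\infty]$. The relation $\rho_{i,j}\asymp\rho_{l,j}$ then divides $\{1,\dots,m\}$ into intervals. For such an interval $I=\{k'+1,\dots,k''\}$, let $P_I=\sum_kP_{I,k}$ be the limit along $(p_j,s_j,\rho_{k'',j})$, with $c_j=1/\Phi$ and with $P_{I,k}$ of degree $k$. For $\lambda>0$,
\begin{equation}\label{eq:growth}
\max_k\norm{P_{I,k}}\lambda^k=\lim_j\frac{\Phi(p_j,s_j;\lambda\rho_{k'',j})}{\Phi(p_j,s_j;\rho_{k'',j})}.
\end{equation}
By \eqref{eq:radii}, the right side is proportional to $\lambda^{k'}$ for small $\lambda$ and to $\lambda^{k''}$ for large $\lambda$. So $P_I$ has order $k'$ and degree $k''$, and for general $v$ the polynomial $P_I(tv)$ has exactly $|I|$ nonzero roots, counted with multiplicity.

\medskip\noindent{\bf Claim 2.} If, for general $v$, the nonzero roots of every $P_I(tv)$ are simple, then $\chi(p_j,s_j)\asymp1$ along a subsequence. Otherwise $\chi(p_j,s_j)\to0$ along a subsequence.
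\medskip

Let $D_j,R_j$ be the polynomials $D,R$ at $(p_j,s_j)$. We may assume that $R_j/\norm{R_j}$ converges, and that either all $D_j$ vanish or $D_j/\norm{D_j}$ converges. Fix a general pair $(v,v')$. Then $|D_j(v)|\asymp\norm{D_j}$ and $|R_j(v,v')|\asymp\norm{R_j}$, and the leading coefficients of $T_v$ and $T_{v'}$ have modulus $\asymp1$. Moreover $P_I(tv)$ and $P_I(tv')$ have no common nonzero root: this is the nonvanishing of a resultant, and it holds for $v'=\lambda v$ with $\lambda$ general.

We have $c_jT_v(\rho_{k'',j}t)\to P_I(tv)$. By Hurwitz's theorem, $T_v$ has roots $t_{i,j}$, $i\in I$, such that the $t_{i,j}/\rho_{k'',j}$ converge to the nonzero roots of $P_I(tv)$. Different intervals give roots of different orders of magnitude, so we obtain in this way all the $m$ roots of $T_v$. Number the roots $t'_{i,j}$ of $T_{v'}$ in the same way. Then
$$|t_{i,j}-t'_{l,j}|\asymp\max(\rho_{i,j},\rho_{l,j})\ \text{ for all }i,l,\qquad |F(p_j,s_j)|\asymp\prod_i\rho_{i,j}.$$
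It follows that
$$\chi(p_j,s_j)\asymp\prod_{i\ne l}\frac{|t_{i,j}-t_{l,j}|}{\max(\rho_{i,j},\rho_{l,j})}.$$
Each factor has a finite limit. This limit is zero exactly when $i$ and $l$ lie in the same interval $I$ and correspond to the same root of $P_I(tv)$. This proves Claim 2. Since the sequence was arbitrary, $\chi$ is bounded near the origin.

Assume (ii). Write $P_I=P'P''$, where $P'$ collects the homogeneous irreducible factors, and let $E=\sum y_i\partial_{y_i}$. For general $v$, a multiple nonzero root $t$ of $P_I(tv)$ gives a point $tv$ of the set $\Sigma=\{P''=EP''=0\}$. Since $P''$ is squarefree, an irreducible factor $Q$ of $P''$ dividing $EP''$ would divide $EQ$. Then $EQ$ would be a scalar multiple of $Q$, and $Q$ would be homogeneous. Hence $\dim\Sigma\le N-2$, and a general line through $0$ misses $\Sigma\smallsetminus\{0\}$. By Claim 2, $\chi$ cannot tend to $0$ along any sequence $(p_j,s_j)\to0$, which gives (iii).

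Conversely, let $P$ be a limit along $(p_j,s_j,r_j)$ with a multiple factor. By Lemma~\ref{lem:limits}(2) we may assume $P(0)\ne0$, so that $F(p_j,s_j)\ne0$ for large $j$. Apply the above to this sequence, assuming also that the ratios $r_j/\rho_{i,j}$ converge in $[0,\infty]$. If all their limits were $0$ or $\infty$, the computation \eqref{eq:growth} at the scale $r_j$ would show that $P$ is homogeneous, which it is not. So $P(y)=cP_I(\lambda y)$ for some $I$, $c$ and $\lambda>0$. For general $v$, the polynomial $P_I(tv)$ then has a multiple root, which is not $0$ since $P_I(0)\neq0$. By Claim 2, (iii) fails.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:disc}]
The first assertion is Theorem \ref{th:family} for the constant family. Suppose that $0$ is an isolated singular point. We have seen that $R$ is a nonzero polynomial where $f\ne0$. Where $f=0$, the product formula for the resultant gives
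$$R=\pm(\partial_vf-\partial_{v'}f)\Res_t(T_v/t,\,T_{v'}/t).$$
This vanishes identically at $0$. At a smooth point it is nonzero for $v'=\lambda v$ with $v$ and $\lambda$ general. So $\cR(f)$ is primary to the maximal ideal. By Rees' theorem \cite{R}, two such ideals $I,J$ of $\C\{x\}$ with $I\subset\overline J$ have the same integral closure if and only if $e(I)=e(J)$. If $\cD(f)$ has infinite colength, both conditions of the theorem fail.
\end{proof}

\section{Functions with uniformly LNE Milnor fibres}\label{sec:fibres}

Let $g\colon(\C^n,0)\to(\C,0)$, $n\ge2$, have finite multiplicity $m\ge2$ and initial form $g_m$. In this section we make Condition (2) of Theorem \ref{th:main} explicit. We write $g(u+y)=\sum a_k(u)(y)$ as before, and $u=(u',z)$ with $u'=(u_1,\dots,u_{n-1})$. A form of degree at least $2$ is \emph{nondegenerate} if $0$ is its only critical point. A nonzero binary form is nondegenerate if and only if it is squarefree.

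Suppose that $g_m(u',0)$ is nondegenerate. If $n=3$ and $g_m$ is squarefree, this holds in general linear coordinates. The tangent cone of
$$\Gamma=\{\partial g/\partial u_1=\dots=\partial g/\partial u_{n-1}=0\}$$
then meets $\{z=0\}$ only at $0$. So $\Gamma$ is a curve, the polar curve of $g$ relative to $z$.

\begin{definition}\label{def:polar}
Let $\gamma(\tau)$ parametrize a branch of $\Gamma$. For $1\le k\le m$ write
$$a_k(\gamma(\tau))=\tau^{e_k}h_k+O(\tau^{e_k+1}),$$
with $h_k$ a nonzero form of degree $k$, or set $e_k=\infty$ if $a_k\circ\gamma=0$. We call $h_k$ a \emph{polar form} of $g$ if $(k,e_k)$ is a vertex of the Newton polygon of these points, that is, if for some real $q>0$ the minimum of $e_i+qi$, $1\le i\le m$, is attained only at $i=k$.
\end{definition}

The form $h_m=g_m$ is always a polar form, since $e_m=0$ and $e_k>0$ for $k<m$.

\begin{proposition}\label{prop:fibres}
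\begin{enumerate}
\item If $g$ has uniformly LNE Milnor fibres, then $g_m$ is squarefree and $\{g=0\}$ is LNE.
\item The germ $g$ has uniformly LNE Milnor fibres in each of the following cases:
\begin{enumerate}
\item $g_m$ is nondegenerate;
\item $m=2$ and $g_2$ has rank at least $2$;
\item $g=\sum u_i^{m_i}$ with $m_1=m_2\le m_3\le\dots\le m_n$;
\item $n\ge3$, the form $g_m(u',0)$ is nondegenerate, and so is $h(u',0)$ for every polar form $h$ of degree at least $2$.
\end{enumerate}
\item If $n=3$, then $g$ has uniformly LNE Milnor fibres if and only if $g_m$ and all the polar forms are squarefree. Any coordinates with $g_m(u',0)$ nondegenerate can be used.
\end{enumerate}
\end{proposition}

\begin{example}
For $g=u_1^3+u_2^3-3u_1z^3$, the curve $\Gamma$ has the single branch $(\tau^3,0,\tau^2)$, and $(e_1,e_2,e_3)=(7,3,0)$. Taking $3<q<4$, we see that $h_2=3y_1^2$ is a polar form. So the Milnor fibres of $g$ are not uniformly LNE.
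\end{example}

The germ $g(u)-s$ is a family of hypersurfaces, since its fibres are smooth for $s\ne0$. We call \emph{centred limit} of $g$ along $(p_j,r_j)$ a limit of this family along $(p_j,g(p_j),r_j)$, that is, a nonzero limit of $c_j\bigl(g(p_j+r_jy)-g(p_j)\bigr)$. By Lemma \ref{lem:limits}, every nonconstant limit of $g-s$ is a translate of a centred limit. Theorem \ref{th:family} thus says:
\begin{itemize}
\item[$(*)$] $g$ has uniformly LNE Milnor fibres if and only if every centred limit of $g$ has a squarefree leading form.
\end{itemize}
Moving the centres $p_j$ by $O(r_j)$ replaces a centred limit $P$, after extraction, by some $P(b+y)-P(b)$. This does not change the leading form.

\begin{lemma}\label{lem:polar}
Up to scalars, the polar forms are the leading forms of the centred limits whose centres $p_j$ lie on $\Gamma$.
\end{lemma}

\begin{proof}
If $k$ and $q$ are as in Definition \ref{def:polar}, then $h_k$ is the centred limit along $(\gamma(1/j),j^{-q})$. Conversely, let $P$ be a centred limit of degree $k$ with centres on $\Gamma$. After extraction, $p_j=\gamma(\tau_j)$ for one branch $\gamma$. If infinitely many $\tau_j$ vanish, $P$ is proportional to $g_m$. Otherwise the leading form of $P$ is proportional to $h_k$. For $1\le i<k<l\le m$ with $e_i,e_l$ finite, set
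$$\alpha_i=\frac{e_i-e_k}{k-i},\qquad\beta_l=\frac{e_k-e_l}{l-k}.$$
Comparing the terms of degrees $i$ and $l$ with the term of degree $k$ gives $|\tau_j|^{\alpha_i}=O(r_j)$ and $r_j=o(|\tau_j|^{\beta_l})$. Hence $\alpha_i>0$ and $\alpha_i>\beta_l$. Any $q>0$ greater than all the $\beta_l$ and smaller than all the $\alpha_i$ shows that $h_k$ is a polar form.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fibres}]
(1) The form $g_m$ is the centred limit with $p_j=0$. So it is squarefree, and $g$ is reduced. The limits of the constant family $g$ are limits of $g-s$, with $s_j=0$. Hence $\{g=0\}$ is LNE by Theorem \ref{th:family}.

(2) In all four cases $g_m$ is squarefree. By $(*)$, it remains to consider a centred limit $P$, along $(p_j,r_j)$, of degree $k$ with $2\le k<m$. In case (b) there is none.

In case (a) there is none either. If $|p_j|=O(r_j)$ along a subsequence, we can move the centres to $0$, and $k=m$. Otherwise $r_j=o(|p_j|)$. Since $\norm{a_1(u)}\asymp|u|^{m-1}$ and $\norm{a_i(u)}=O(|u|^{m-i})$, we get $k=1$.

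In case (c), $P$ contains a monomial $y_i^k$. Let $x_j$ be the $i$-th coordinate of $p_j$. The coefficient of $y_i^k$ in $g(p_j+r_jy)$ has modulus $\asymp|x_j|^{m_i-k}r_j^k$, and it dominates the coefficient $m_ix_j^{m_i-1}r_j$ of $y_i$. Hence $x_j=O(r_j)$, and the former coefficient is $O(r_j^m)$. So the term of degree $m$ is not negligible, which contradicts $k<m$.

Consider case (d). The polar forms are squarefree, because a nondegenerate form in $n-1\ge2$ variables is. Let $\delta_j$ be the distance from $p_j$ to $\Gamma$. If $\delta_j=O(r_j)$ along a subsequence, we move the centres to $\Gamma$ and conclude by Lemma \ref{lem:polar}.

Otherwise $r_j=o(\delta_j)$. Let $Q$ be a centred limit along a subsequence of $(p_j,\delta_j)$. As we have just seen, its leading form $h$ is a polar form up to a scalar. Suppose that $dQ(0)=0$. Then $\deg h\ge2$, so $h(y',0)$ is nondegenerate. The map $y'\mapsto\nabla_{y'}Q(y',0)$ of $\C^{n-1}$ to itself is therefore proper, and $0$ is an isolated zero of it. Such a zero persists under small holomorphic perturbations. So there are $y'_j\to0$ with $p_j+\delta_j(y_j',0)\in\Gamma$, against the definition of $\delta_j$. Thus $dQ(0)\ne0$, which means that $\norm{a_i(p_j)}\delta_j^i=O(\norm{a_1(p_j)}\delta_j)$ for $1\le i\le m$. As $r_j=o(\delta_j)$, we get $k=1$, a contradiction.

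(3) The condition is necessary by $(*)$ and Lemma \ref{lem:polar}. For the converse we check (2d). Let $h_k$ be a polar form with $2\le k<m$, associated with $q$ and with a branch $\gamma(\tau)=\tau^\nu\zeta+\cdots$, $\zeta\ne0$. We have $e_k\ge\nu(m-k)$ and $e_k+qk<qm$, so $q>\nu$. Hence
$$e_{k-1}>e_k+q>e_k+\nu .$$
Differentiating $g(\gamma(\tau)+y)$ with respect to $\tau$ gives
$$\frac{d}{d\tau}\,a_{k-1}(\gamma(\tau))=\partial_{\gamma'(\tau)}\,a_k(\gamma(\tau))=\nu\tau^{e_k+\nu-1}\bigl(\partial_\zeta h_k+O(\tau)\bigr),$$
where the directional derivatives act on $y$. The left side has order at least $e_{k-1}-1$, so $\partial_\zeta h_k=0$. Since $\zeta\notin\{z=0\}$, the form $h_k$ is the pull-back of $h_k(u',0)$ by the projection along $\zeta$. As $h_k$ is squarefree, so is this binary form, which is therefore nondegenerate.
\end{proof}

\section{Proof of Theorem \ref{th:main}}

We need two lemmas. The first localizes the problem on $C_0X$, and the second removes $k$ and $U$ from \eqref{eq:LY}.

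\begin{lemma}\label{lem:local}
A germ $(X,0)\subset(\C^N,0)$ is LNE if and only if the family $(s^{-1}X)$ is uniformly LNE at every unit vector $\xi$ of its tangent cone.
\end{lemma}

\begin{proof}
The condition is necessary, since homotheties preserve ratios of lengths. Conversely, a compact subanalytic set is a finite union of compact LNE subsets (the pancake decomposition, see \cite{KO,FP}). Near $0$ only the pieces containing $0$ matter, so $d_i(p,0)=O(|p|)$ on $X$. If $X$ is not LNE, there are $p_j,q_j\to0$ in $X$ with $d_i(p_j,q_j)/|p_j-q_j|\to\infty$. Passing through $0$ gives $d_i(p_j,q_j)=O(|p_j|+|p_j-q_j|)$, so $|p_j-q_j|=o(|p_j|)$. Set $s_j=|p_j|$. After extraction, $p_j/s_j$ and $q_j/s_j$ converge to the same unit vector $\xi$ of the tangent cone, and the family is not uniformly LNE at $\xi$.
\end{proof}

\begin{lemma}\label{lem:unit}
Let $g\colon(\C^n,0)\to(\C,0)$ be nonzero, with $n\ge2$. Let $k\ge1$ and let $V\in\C\{u,\theta,s\}$ be a unit. Then
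$$F(u,\theta,s)=g(u)-s^kV(u,\theta,s)$$
is a family of hypersurfaces in $\C^n\times\C$ with parameter $s$. It is uniformly LNE if and only if $g$ has uniformly LNE Milnor fibres.
\end{lemma}

\begin{proof}
We use the classical inequality $|g(u)|=O(|u|\,\norm{dg(u)})$. It holds along every holomorphic arc by the chain rule, hence near $0$ by the valuative criterion for integral dependence \cite{LT}. On $\{F=0\}$ it gives
\begin{equation}\label{eq:loj}
|s|^k\asymp|g(u)|=O(|u|\,\norm{dg(u)}).
\end{equation}
If $s\ne0$, it follows that $dg\ne0$ and that $d_uF=dg+O(|s|^k)\ne0$. So $F$ is a family of hypersurfaces.

Consider a zoom with centres $(u_j,\theta_j)$ such that $F(u_j,\theta_j,s_j)=0$. For bounded $(y,y_0)\in\C^n\times\C$,
$$F(u_j+r_jy,\theta_j+r_jy_0,s_j)=g(u_j+r_jy)-g(u_j)+O(|s_j|^kr_j).$$
By \eqref{eq:loj}, the error is $o(\norm{dg(u_j)}r_j)$, so it is negligible with respect to the linear term. Hence the limits of $F$ along this zoom are the centred limits of $g$ along $(u_j,r_j)$, viewed as polynomials independent of $y_0$. Every sequence $u_j\to0$ occurs in this way: take $\theta_j=0$ and solve $s^kV(u_j,0,s)=g(u_j)$ with $s=s_j\to0$, by Hurwitz's theorem. By Lemma \ref{lem:limits}, the nonconstant limits of $F$ are therefore exactly the translates of the centred limits of $g$. Theorem \ref{th:family}, applied to $F$ and to $g-s$, concludes the proof.
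\end{proof}

\begin{remark}\label{rk:unit}
If $V$ depends only on $u$, then $g-sV$ and $g/V-s$ have the same zeros. So uniform LNE of the Milnor fibres is unchanged when $g$ is multiplied by a unit. It depends only on the analytic type of the hypersurface defined by $g$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\xi$ be a unit vector of the tangent cone, let $p=[\xi]$, and let $(t,u,w)$ be coordinates as in \eqref{eq:LY}. The map
$$\Psi\colon(\C^N\times\C,(\xi,0))\to(W,p),\qquad\Psi(x,s)=(sx,[x]),$$
is holomorphic, and $t\circ\Psi$ is the product of $s$ by a unit. For $s\ne0$, we have $x\in s^{-1}X$ if and only if $\Psi(x,s)\in X^*$.

Let $\ell$ be a linear form with $\ell(\xi)=1$, and set $\theta=\ell(x)-1$. The functions $(u,w)$ restrict to coordinates on the exceptional divisor $\PP^{N-1}$. So $(u\circ\Psi,w\circ\Psi,\theta)$ are coordinates on $\C^N$ near $\xi$ depending holomorphically on $s$. In these coordinates,
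$$s^{-1}X=\{w=0,\ g_p(u)=s^kV(u,\theta,s)\}$$
for some unit $V$. By Lemma \ref{lem:unit}, this family is uniformly LNE at $\xi$ if and only if $g_p$ has uniformly LNE Milnor fibres. The latter condition is automatic when $g_p$ has multiplicity $1$. Lemma \ref{lem:local} now gives (1)$\Leftrightarrow$(2).

The equivalence (2)$\Leftrightarrow$(3) is Theorem \ref{th:family} for $g_p-s$. If $n=2$, parts (1) and (2a) of Proposition \ref{prop:fibres} show that (2) holds if and only if each $g_p$ has a squarefree initial form, that is, defines an ordinary singularity. The case $n=3$ is Proposition~\ref{prop:fibres}(3).
\end{proof}

\section{Proof of Theorem \ref{th:sharp}}\label{sec:sharp}

\begin{proof}[Proof of {\rm(1)}]
The singular locus of $C_0X$ is finite, since it misses $\{f_{d+k}=0\}$. If $X$ is LNE, then so is $C_0X$, by Theorem \ref{th:main} and Proposition \ref{prop:fibres}(1); this also follows from \cite{FS1}.

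Conversely, let $C_0X$ be LNE and let $p$ be a singular point, of multiplicity $m\le d$. The initial form of $g_p$ is squarefree by Theorem \ref{th:family}. If $n=2$ it is nondegenerate. If $m=2$ it has rank at least $2$. If $m=d$, then $C_0X$ is a cone with vertex $p$ and isolated singularities, so the initial form is again nondegenerate. When $n=2$ or $d\le3$, one of these cases occurs at each $p$, and $X$ is LNE by Proposition \ref{prop:fibres}(2) and Theorem \ref{th:main}.
\end{proof}

\begin{proof}[Proof of {\rm(2)}]
Let $n\ge3$ and $d\ge4$. Give weight $3$ to $u_1,\dots,u_{n-1}$ and weight $2$ to $z$. Set $c_1=1$, $c_2=\dots=c_{n-1}=\epsilon$, and
$$g_\epsilon=g^0_\epsilon+H,\qquad g^0_\epsilon=\sum_{i=1}^{n-1}\bigl(u_i^3-3c_iu_iz^3\bigr),$$
where $H(u',z)$ is a polynomial all of whose monomials have weight at least $10$. The germ $g_\epsilon$ has multiplicity $3$, with the squarefree initial form $\sum_{i<n}u_i^3$.

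The polynomial $g_\epsilon^0$ has weight $9$. At a zero of $\nabla_{u'}g_\epsilon^0$ we have $u_i^2=c_iz^3$ for all $i$, and hence
$$|g^0_\epsilon|=2\Bigl|\sum u_i^3\Bigr|\ge2\bigl(1-(n-2)|\epsilon|^{3/2}\bigr)|z|^{9/2}.$$
So, for small $\epsilon$, the only common zero of $g^0_\epsilon$ and $\nabla_{u'}g^0_\epsilon$ is the origin. Put $\sigma=\max(|u'|^{1/3},|z|^{1/2})$. By weighted homogeneity, the Taylor forms $a_k$ of $g_\epsilon$ satisfy, near $0$,
\begin{gather}
\norm{a_k}=O(\sigma^{9-3k})\quad(0\le k\le3),\qquad |a_0|+\sigma^3\norm{a_1}\asymp\sigma^9,\label{eq:est1}\\
a_1(y)=3\sum_{i<n}(u_i^2-c_iz^3)\,y_i+O(\sigma^7),\qquad a_2(y)=3\sum_{i<n}u_iy_i^2+O(\sigma^4).\label{eq:est2}
\end{gather}

\medskip\noindent{\bf Claim 3.} For all small $\epsilon$, the germ $\{g_\epsilon=0\}$ is LNE.
\medskip

Consider a limit of the constant family $g_\epsilon$, with centres $p_j$ and scales $r_j$, and let $\sigma_j=\sigma(p_j)$. If $\sigma_j^3=O(r_j)$ along a subsequence, then by \eqref{eq:est1} the limit has degree $3$, so its leading form is squarefree. Otherwise $r_j=o(\sigma_j^3)$. By \eqref{eq:est1}, one of the terms of degree $0$ and $1$ is then at least a constant times $\sigma_j^6r_j$, whereas the terms of degree $2$ and $3$ are $o(\sigma_j^6r_j)$. So the limit has degree at most $1$. Claim 3 follows from Theorem \ref{th:family}.

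\medskip\noindent{\bf Claim 4.} For small $\epsilon$, the germ $g_\epsilon$ has uniformly LNE Milnor fibres if and only if $\epsilon\ne0$.
\medskip

Let $\epsilon=0$. Take the centres $(\tau^3,0,\dots,0,\tau^2)$ and the scales $\tau^{7/2}$, with $\tau=1/j$. By \eqref{eq:est2}, the terms of degree $1$ and $3$ are $O(\tau^{21/2})$, and the term of degree $2$ is $3\tau^{10}y_1^2+O(\tau^{11})$. So $y_1^2$ is a centred limit, and we conclude by $(*)$.

Let $\epsilon\ne0$. On $\Gamma$ we have $u_i^2=c_iz^3+O(\sigma^7)$ for all $i<n$. This forces $|z|\asymp\sigma^2$, and then $|u_i|\asymp\sigma^3$ for every $i<n$. By \eqref{eq:est2}, along each branch $h_2=\sum_{i<n}b_iy_i^2$ with all $b_i\ne0$. Since $h_3=\sum_{i<n}y_i^3$, Proposition \ref{prop:fibres}(2d) applies. This proves Claim 4.

\medskip
We now take for $H$ a general linear combination of the monomials of degree $d$ and weight at least $10$. These are all the monomials of degree $d$ if $d\ge5$, and those of degree at least $2$ in $u'$ if $d=4$. Set
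$$f_\epsilon(x_0,u)=x_0^d\,g_\epsilon(u/x_0),\qquad X_\epsilon=\{f_\epsilon+x_0^{d+1}=0\}\subset\C^{n+1},$$
and let $p=[1:0:\dots:0]$. By Bertini's theorem, $\{f_0=0\}\subset\PP^n$ is smooth outside the common zeros of these monomials. If $d\ge5$, the only such zero is $p$. If $d=4$, they form the line $u'=0$, on which $\partial f_0/\partial u_1=-3z^3$ vanishes only at $p$. So $p$ is the only singular point of $C_0X_0$.

The germs $g_\epsilon$ are semi-quasihomogeneous, with constant Milnor number $7\cdot2^{n-2}$. By conservation of the Milnor number, they have no other critical point in a fixed neighbourhood of $0$. By compactness, $p$ is then the only singular point of $C_0X_\epsilon$ for all small $\epsilon$. Hence $X_\epsilon$ is superisolated, and $C_0X_\epsilon$ is LNE by Claim 3. By Claim 4 and Theorem \ref{th:main}, $X_\epsilon$ is LNE if and only if $\epsilon\ne0$.

Finally, the Milnor number of a superisolated hypersurface is $(d-1)^{n+1}$ plus the sum of the Milnor numbers of the singular points of its projectivized tangent cone \cite{LM}. So $\mu(X_\epsilon)=(d-1)^{n+1}+7\cdot2^{n-2}$. For $1\le i\le n$, the restriction of $f_\epsilon$ to a general $i$-plane through $0$ is nondegenerate, so $\mu^{(i)}(X_\epsilon)=(d-1)^i$. The family is therefore $\mu^*$-constant.
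\end{proof}

\begin{thebibliography}{99}

\bibitem{BFP} A. Belotto da Silva, L. Fantini and A. Pichon, \emph{On Lipschitz normally embedded complex surface germs}, Compos. Math. 158 (2022), 623--653.

\bibitem{BMe} L. Birbrair and R. Mendes, \emph{Arc criterion of normal embedding}, in: Singularities and foliations. Geometry, topology and applications, Springer Proc. Math. Stat. 222 (2018), 549--553.

\bibitem{BM} L. Birbrair and T. Mostowski, \emph{Normal embeddings of semialgebraic sets}, Michigan Math. J. 47 (2000), 125--132.

\bibitem{Ch} J. Cheeger, \emph{Differentiability of Lipschitz functions on metric measure spaces}, Geom. Funct. Anal. 9 (1999), 428--517.

\bibitem{DT} M. Denkowski and M. Tib\u{a}r, \emph{Testing Lipschitz non-normally embedded complex spaces}, Bull. Math. Soc. Sci. Math. Roumanie 62 (2019).

\bibitem{FP} L. Fantini and A. Pichon, \emph{On Lipschitz normally embedded singularities}, in: Handbook of geometry and topology of singularities IV, Springer, 2023, 497--519.

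\bibitem{FS1} A. Fernandes and J. E. Sampaio, \emph{Tangent cones of Lipschitz normally embedded sets are Lipschitz normally embedded}, with an appendix by A. Pichon and W. D. Neumann, Int. Math. Res. Not. 2019, no. 15, 4880--4897.

\bibitem{FS2} A. Fernandes and J. E. Sampaio, \emph{On Lipschitz rigidity of complex analytic sets}, J. Geom. Anal. 30 (2020), 706--718.

\bibitem{FS3} A. Fernandes and J. E. Sampaio, \emph{Rigidity of algebraic sets with small distortion}, arXiv:2610.26635.

\bibitem{KPR} D. Kerner, H. M. Pedersen and M. A. S. Ruas, \emph{Lipschitz normal embeddings in the space of matrices}, Math. Z. 290 (2018), 485--507.

\bibitem{KO} K. Kurdyka and P. Orro, \emph{Distance g\'eod\'esique sur un sous-analytique}, Rev. Mat. Univ. Complut. Madrid 10 (1997), 173--182.

\bibitem{LT} M. Lejeune-Jalabert and B. Teissier, \emph{Cl\^oture int\'egrale des id\'eaux et \'equisingularit\'e}, Ann. Fac. Sci. Toulouse Math. (6) 17 (2008), 781--859.

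\bibitem{LM} I. Luengo and A. Melle, \emph{A formula for the Milnor number}, C. R. Acad. Sci. Paris S\'er. I Math. 321 (1995), 1473--1478.

\bibitem{MS} R. Mendes and J. E. Sampaio, \emph{On the link of Lipschitz normally embedded sets}, arXiv:2101.05572.

\bibitem{MP} F. Misev and A. Pichon, \emph{Lipschitz normal embedding among superisolated singularities}, arXiv:1810.10179.

\bibitem{NPP1} W. D. Neumann, H. M. Pedersen and A. Pichon, \emph{A characterization of Lipschitz normally embedded surface singularities}, J. Lond. Math. Soc. (2) 101 (2020), 612--640.

\bibitem{NPP2} W. D. Neumann, H. M. Pedersen and A. Pichon, \emph{Minimal surface singularities are Lipschitz normally embedded}, J. Lond. Math. Soc. (2) 101 (2020), 641--658.

\bibitem{R} D. Rees, \emph{$\mathfrak a$-transforms of local rings and a theorem on multiplicities of ideals}, Proc. Cambridge Philos. Soc. 57 (1961), 8--17.

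\bibitem{T} B. Teissier, \emph{Cycles \'evanescents, sections planes et conditions de Whitney}, Ast\'erisque 7--8 (1973), 285--362.

\end{thebibliography}

\end{document}
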